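\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ent}{\mathrm H}
\newcommand{\Inf}{\mathrm I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp dimension thresholds for random Volterra operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheutzow and Wilke-Berenguer proved that under random Volterra operators the vertices of the simplex attract all compact sets of sufficiently small Hausdorff dimension. They raised the question of how the $\Delta$-attractors are related to the faces of dimension $\lfloor\Delta\rfloor$. We show that the union of these faces is the minimal forward $\Delta$-attractor, for every $\Delta$ and every admissible law of the operators, if and only if there are two types and two parents. In that case the vertices attract every compact set of dimension less than one. In all other cases the critical dimension can be arbitrarily small. We also give, for any number of types, a class of laws whose minimal $\Delta$-attractors are exactly these unions of faces.
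\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2010):} 37H99; 37C45, 37C70, 28A80.

\noindent\textbf{Keywords:} Delta-attractor, forward attractor, Volterra operator, stationary measure, Hausdorff dimension, entropy.

\section{Introduction}

A \emph{$\Delta$-attractor} of a random dynamical system attracts all deterministic compact sets of Hausdorff dimension at most $\Delta$. The notion is due to Scheutzow and Wilke-Berenguer \cite{SW}, whose main example is the random iteration of Volterra operators for a population with $m$ types and $d$ parents per individual. For $d=2$ the vertices of the simplex form the minimal point attractor \cite{JSW}. Theorem 4.5 of \cite{SW} states that they are the minimal forward $\Delta$-attractor for \emph{some} $\Delta>0$, and the value obtained there in the simplest example is about $1.54\cdot10^{-4}$. The best one could hope for is that, for every $\Delta$, the minimal $\Delta$-attractor is the union of the faces of dimension $\lfloor\Delta\rfloor$. We call this the \emph{skeleton formula}. It holds for the diffusion on the cube in \cite[Theorem 3.1]{SW}, and its analogue on the simplex is left open there.

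Here we decide for which $m$ and $d$ the formula always holds. For $m=d=2$ it is true for every admissible law, with no assumption on the support or the regularity of that law (Theorem \ref{thm:two}). For every other pair $(m,d)$ it fails, and no positive $\Delta$ depending only on $m$ and $d$ is possible (Theorem \ref{thm:counter}). It nevertheless holds, for all $m$ and all $\Delta$, when in each generation one type competes against all others and the strength of selection has an absolutely continuous component (Theorem \ref{thm:ladder}).

The first result amounts to showing that a stationary measure with large overlaps has dimension one. We use the entropy method of Hochman \cite{Ho}, which Rapaport \cite{Ra} extended to finite families of analytic contractions under the hypothesis of exponential separation. For similarities of the line that hypothesis has recently been removed \cite{KK,OA}. These theorems do not apply here: our maps are nonlinear, they do not contract uniformly, and there may be uncountably many of them. We prove the separation we need by comparing the limiting shapes of long compositions. This idea appears in the work of B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT}, see also \cite{Ka}. The new ingredient is that in our setting these shapes can be told apart by value distribution theory.

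Several questions remain. For $(m,d)\ne(2,2)$ we do not compute the critical dimensions of an arbitrary law. We also do not know whether absolute continuity can be dropped from Theorem \ref{thm:ladder} when $m\ge3$.

\section{Notation and Definitions}

Let $m,d\ge2$ and let $S^{m-1}$ be the simplex of probability vectors on $\{1,\dots,m\}$, with vertices $e_1,\dots,e_m$. The \emph{$j$-skeleton} $\Sigma_j$ is the set of points with at most $j+1$ non-zero coordinates. Thus $\Lambda:=\Sigma_0$ is the set of vertices, and $\Sigma_j=S^{m-1}$ for $j\ge m-1$.

A \emph{Volterra operator of degree $d$} is a map $V:S^{m-1}\to S^{m-1}$ of the form
\[
(Vx)_k=\sum_{i_1,\dots,i_d}p_k^{i_1,\dots,i_d}x_{i_1}\cdots x_{i_d},
\]
where $p^{i_1,\dots,i_d}$ is a probability vector carried by $\{i_1,\dots,i_d\}$ and symmetric in its upper indices. In other words, a child copies one of its $d$ parents. Such an operator maps each face onto itself and satisfies $(Vx)_k\le dx_k$, see \cite[Section 4.1]{SW}. Given a law $\nu$ on these operators, let $\omega=(\omega_n)_{n\in\Z}$ have law $\P=\nu^{\otimes\Z}$, let $(\vartheta_n)$ be the shifts, and put $\varphi(n,\omega):=\omega_n\circ\dots\circ\omega_1$.

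\begin{defn}
The law $\nu$ is \emph{admissible} if, for every type $k$, it gives positive mass to the operators with $(Vx)_k=x_k^d$ for all $x$.
\end{defn}

\begin{rem}
The standing assumption of \cite{SW} is that each type is, with positive probability, \emph{purebred}, described there as needing at least two parents of its own type. For $d=2$ this is exactly admissibility. For $d\ge3$ it is weaker, so our counterexamples satisfy it too. It is in fact too weak for $d\ge3$: the majority rule $x_1\mapsto3x_1^2-2x_1^3$ makes both of two types purebred and fixes $(1/2,1/2)$, so that $\Lambda$ does not even attract points.
\end{rem}

We write $\dist(K,K'):=\sup_{x\in K}\inf_{y\in K'}|x-y|$.

\begin{defn}
A compact random set $A$ with $\varphi(n,\omega)A(\omega)=A(\vartheta_n\omega)$ almost surely is a \emph{forward $\Delta$-attractor} if $\dist(\varphi(n,\omega)K,A(\vartheta_n\omega))\to0$ almost surely for every non-empty compact $K$ with $\dim_HK\le\Delta$. It is a \emph{weak $\Delta$-attractor} if the convergence holds in probability. It is \emph{minimal} if it is almost surely contained in every other attractor of the same kind. The \emph{skeleton formula} holds for $\nu$ if $\Sigma_{\lfloor\Delta\rfloor}$ is the minimal forward and the minimal weak $\Delta$-attractor for every $\Delta\ge0$.
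\end{defn}

\begin{lemma}\label{lem:min}
Let $A$ be a weak $\Delta$-attractor and let $K,K'$ be compact with $\dim_HK\le\Delta$. If $\dist(K',\varphi(n,\cdot)K)\to0$ on an event of probability $p$, then $\P(K'\subseteq A)\ge p$. Consequently, the skeleton formula holds as soon as $\dist(\varphi(n,\cdot)K,\Sigma_j)\to0$ almost surely whenever $0\le j\le m-2$ and $\dim_HK<j+1$.
\end{lemma}

\begin{proof}
The law of $\dist(K',A(\vartheta_n\omega))$ does not depend on $n$. By the triangle inequality, $\P(\dist(K',A)\le\varepsilon)\ge p$ for every $\varepsilon>0$. For the second claim take $K=K'=\Sigma_{\lfloor\Delta\rfloor}$, which is strictly invariant.
\end{proof}

\section{The first case: two types and two parents}

Let $m=d=2$ and identify $S^1$ with $[0,1]$. The Volterra operators are the maps
\[
f_a(x)=x+ax(1-x),\qquad a\in[-1,1].
\]
So $\nu$ is a law on $[-1,1]$, and it is admissible if it has atoms at $-1$ and at $1$. We write $\omega_n=f_{a_n}$.

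\begin{thm}\label{thm:two}
For $m=d=2$ the skeleton formula holds for every admissible $\nu$. That is, the minimal forward $\Delta$-attractor is $\{0,1\}$ for $\Delta<1$ and $[0,1]$ for $\Delta\ge1$.
\end{thm}

\begin{rem}
The numerical example in \cite{SW} is $\nu=\frac12(\delta_{-1}+\delta_1)$. This system also occurs in the theory of polar codes, where the point separating the two basins is known to be uniformly distributed \cite{HAU}. That fact gives Theorem \ref{thm:two} for this particular $\nu$. It rests on the martingale property of the orbits, which fails in general.
\end{rem}

The proof runs as follows. The basins of $0$ and $1$ are separated by one random point, and we must show that its law $\mu$ has dimension one. The signs of the $a_n$ carry at least twice as much entropy as is needed for this (Lemma \ref{lem:chi}). Most of these signs can be recovered from a composition of $n$ inverse maps known to exponential accuracy (Proposition \ref{prop:sep}). So there is surplus entropy at fine scales (Proposition \ref{prop:surplus}), and Hochman's theorem shows that this is incompatible with a dimension below one.

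Deleting the steps with $a_n=0$ only changes time, so we assume $\nu(\{0\})=0$. We write $\log$ for the logarithm to base $2$, $\Ent$ for Shannon entropy and $\Inf$ for mutual information. Put $[t]_j:=\lfloor2^jt\rfloor$ and $\Ent_j(X):=\Ent([X]_j)$, and likewise $\Ent_j(\tau)$ for a law $\tau$ on $\R$. The normalized restriction of $\tau$ to the dyadic interval of length $2^{-j}$ containing $x$ is denoted by $\tau_{x,j}$. We use the following standard facts. The entropy $\Ent_j$ changes by $O(1)$ under translations, under scalings by factors bounded away from $0$ and $\infty$, and under perturbations of size $O(2^{-j})$. Moreover $\Ent_j(\xi*\tau)\ge\Ent_j(\tau)-O(1)$, and $\Ent(N)\le2\,\E\log(1+|N|)+O(1)$ for integer-valued $N$.

\subsection{The threshold point}

Let $\sigma(t):=e^t/(1+e^t)$, $F_a:=\sigma^{-1}\circ f_a\circ\sigma$ and $G_a:=F_a^{-1}$. With $x=\sigma(t)$,
\begin{equation}\label{eq:F}
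F_a(t)=t+\ln\frac{1+a(1-x)}{1-ax},\qquad
F_a'(t)=1+\frac{a^2x(1-x)}{(1+a(1-x))(1-ax)}\in[1,2].
\end{equation}
Also $|G_a(0)|\le1$. For a word $w=(w_1,\dots,w_n)$ with letters in $[-1,1]$ put
\[
G_w:=G_{w_1}\circ\dots\circ G_{w_n},\qquad f_w:=f_{w_n}\circ\dots\circ f_{w_1},
\]
so that $f_w\circ\sigma\circ G_w=\sigma$. A \emph{marker} in $w$ is an occurrence of the two consecutive letters $-1,1$. For $a\ne0$ the critical value of $f_a$ is $v(a):=(1+a)^2/(4a)$. Note that $v(a)\le0$ for $a<0$, that $v(a)>1$ for $0<a<1$, and that $v(1)=1$.

\begin{lemma}\label{lem:koebe}
If $w$ has length $n$ and contains $l$ markers, then $2^{-n}\le G_w'\le(3/4)^l$ on $\R$. The map $G_w$ extends to a univalent self-map of the strip $\mathbb S:=\{|\operatorname{Im}t|<\pi\}$, and
\begin{equation}\label{eq:dist}
|G_w''(t)|\le2G_w'(t),\qquad G_w'(s)\le e^{2|s-t|}G_w'(t)\qquad(s,t\in\R).
\end{equation}
\end{lemma}

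\begin{proof}
The first claim follows from \eqref{eq:F} and $(F_1\circ F_{-1})'(t)=4/((2-x^2)(1+x))\ge4/3$. The function $\sigma$ maps $\mathbb S$ conformally onto $\mathbb D:=(\C\setminus\R)\cup(0,1)$. The inverse of $f_a|_{(0,1)}$ extends univalently to $\mathbb D$, because $v(a)\notin(0,1)$. It maps non-real points to non-real points, and hence $\mathbb D$ into $\mathbb D$. Bieberbach's inequality on discs of radius $\pi$ now gives $|G_w''|\le(4/\pi)G_w'$ on $\R$.
\end{proof}

Put $\Psi_n:=G_{(a_1,\dots,a_n)}$. If $l_n$ is the number of markers in $(a_1,\dots,a_n)$, then $|\Psi_{n+1}(0)-\Psi_n(0)|\le(3/4)^{l_n}$, and the expectation of this bound is summable. Hence almost surely
\begin{equation}\label{eq:b}
b:=\lim_{n\to\infty}\Psi_n(t)
\end{equation}
exists for all $t\in\R$ and does not depend on $t$, and $\E|b|<\infty$. Let $\mu$ be the law of $b$ and put $b_n:=b\circ\vartheta_n$. Then $b=\Psi_n(b_n)$, where $b_n$ is independent of $a_1,\dots,a_n$. In particular $\mu=\int G_a\mu\,\nu(da)$. The measure $\mu$ has no atoms. Otherwise the finite set of its heaviest atoms would be mapped into itself by $F_1$, whereas $F_1(t)>t$ for all $t$.

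Define $\chi:=\E\log F_{a_1}'(b)>0$. By the ergodic theorem and \eqref{eq:dist},
\begin{equation}\label{eq:lyap}
-\tfrac1n\log\Psi_n'(b_n)\to\chi\quad\text{and}\quad-\tfrac1n\log\Psi_n'(0)\to\chi\qquad\text{almost surely and in }L^1.
\end{equation}

\begin{lemma}\label{lem:chi}
We have $\Ent(\sgn a_1)\ge2\chi$.
\end{lemma}

\begin{proof}
Let $x:=\sigma(b)$ and $a:=a_1$. The variables $x$ and $f_a(x)=\sigma(b_1)$ have the same law, and $\log(1-x)$ is integrable. Since $F_a'(b)=f_a'(x)\,x(1-x)/(f_a(x)(1-f_a(x)))$, we get
\[
\chi=\E\log\frac{xf_a'(x)}{f_a(x)}=\E\log\frac{1+a-2ax}{1+a-ax}\le\P(a<0),
\]
because the last quotient is at most $1$ for $a>0$ and at most $2$ for $a<0$. Exchanging the two types gives $\chi\le\P(a>0)$. Finally, the binary entropy function satisfies $h_2(q)\ge2\min\{q,1-q\}$.
\end{proof}

Put $h:=\Inf(a_1;b)$, $\alpha:=h/\chi$ and $j_n:=\lfloor\chi n\rfloor$. The next lemma adapts a standard argument, see for instance \cite{FH}.

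\begin{lemma}\label{lem:dim}
We have $0<\alpha\le1$ and
\begin{equation}\label{eq:local}
\liminf_{r\to0}\frac{\log\mu([t-r,t+r])}{\log r}\ge\alpha\qquad\text{for $\mu$-almost all }t.
\end{equation}
Moreover $\Ent_j(\mu)/j\to\alpha$. For fixed $k$ and any random variables $Y_0,\dots,Y_k$, each with law $\mu$,
\begin{equation}\label{eq:coarse}
\Ent\big([\Psi_n(Y_0)]_{j_n},\dots,[\Psi_n(Y_k)]_{j_n}\big)\le hn+o(n).
\end{equation}
\end{lemma}

\begin{proof}
Since $G_1\mu\ne\mu$, we have $h>0$. Let $I_n:=\Psi_n((b_n-1,b_n+1))$, an open interval that shrinks to $b$, and put
\[
\ell_n:=\log\frac{(G_{a_1}\mu)(I_n)}{\mu(I_n)},\qquad Z_j:=\inf_{n\ge j}\ell_n .
\]
As $(G_{a_1}\mu)(I_n)=\mu(I_{n-1}\circ\vartheta_1)$, telescoping gives $-\log\mu(I_n)\ge\sum_{i=0}^{n-1}\ell_{n-i}\circ\vartheta_i$.

Given $a_1=a$, the law of $b$ is $G_a\mu$. The union of all open intervals $I$ with $(G_a\mu)(I)<2^{-s}\mu(I)$ has $G_a\mu$-measure at most $2\cdot2^{-s}$, because any finite family of intervals has a subfamily with the same union and multiplicity at most two. So the negative part of $Z_1$ is integrable. By the differentiation theorem, $Z_j$ increases to $\log(dG_{a_1}\mu/d\mu)(b)$, read as $+\infty$ on the singular part. The expectation of this limit is $h$. The ergodic theorem, applied to each $Z_j$, now yields
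\[
\liminf_{n\to\infty}-\tfrac1n\log\mu(I_n)\ge h\qquad\text{almost surely.}
\]
By \eqref{eq:dist} and \eqref{eq:lyap}, $I_n$ contains an interval of radius $2^{-\chi n+o(n)}$ about $b$. This proves \eqref{eq:local}, and hence $\alpha\le1$. Fatou's lemma gives $\liminf\Ent_j(\mu)/j\ge\alpha$.

For $Y$ with law $\mu$, let $N:=[\Psi_n(Y)]_{j_n}-[\Psi_n(0)]_{j_n}$. Then $|N|\le1+2^{j_n}\Psi_n'(0)|Y|e^{2|Y|}$, so $\Ent(N)=o(n)$ by \eqref{eq:lyap}. The chain rule gives $\Inf(a_1,\dots,a_n;b)=\sum_i\Inf(a_i;b_{i-1})=hn$. Taking $Y=b_n$ we obtain
\[
\Ent_{j_n}(b)\le hn+\Ent([b]_{j_n}\mid a_1,\dots,a_n)\le hn+o(n).
\]
Thus $\Ent_j(\mu)/j\to\alpha$ and $\Ent_{j_n}(\Psi_n(0))\le hn+o(n)$. Taking $Y=Y_0,\dots,Y_k$ gives \eqref{eq:coarse}.
\end{proof}

\subsection{Separation of words}

A value $c\in\C$ is \emph{totally ramified} for an entire function $P$ if $P-c$ has no simple zero. By Nevanlinna's second main theorem, a non-constant entire function has at most two totally ramified values \cite[Chapter 2]{Ha}.

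\begin{lemma}\label{lem:entire}
Let $P_0,P_1,\dots$ be non-constant entire functions with $P_{j-1}=f_{\beta_j}\circ P_j$, where $\beta_j\in[-1,1]$ and $\beta_1>0$. Suppose that $P_0$ has a totally ramified value $c\le0$. Then $\beta_j\ne1$ for all $j\ge2$.
\end{lemma}

\begin{proof}
We use two observations. If $\beta_j\ne0$, then $v(\beta_j)$ is totally ramified for $P_{j-1}$. If $y$ is totally ramified for $P_{j-1}$, then every simple root of $f_{\beta_j}(z)=y$ is totally ramified for $P_j$.

We claim that each $P_j$, $j\ge1$, has totally ramified values $p_j\le0$ and $q_j>1$. For $j=1$ take the two roots of $f_{\beta_1}(z)=c$. They lie as claimed because $f_{\beta_1}$ is a concave quadratic fixing $0$ and $1$. To pass from $j$ to $j+1$, take the roots of $f_{\beta_{j+1}}(z)=p_j$ if $\beta_{j+1}>0$ and those of $f_{\beta_{j+1}}(z)=q_j$ if $\beta_{j+1}<0$. If $\beta_{j+1}=0$, keep $p_j$ and $q_j$.

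If $\beta_{j+1}=1$ for some $j\ge1$, then $v(1)=1$ is a third totally ramified value of $P_j$, which is impossible.
\end{proof}

Fix $\eta>0$ and integers $n_1<n_2<\cdots$. Call a word \emph{$k$-good} if it has length at least $n_k$, its last letter has modulus at least $\eta$, and for every $l\le k$ its last $n_l$ letters contain at least $l$ markers.

\begin{prop}\label{prop:sep}
For every $R>0$ there is a $k$ with the following property. Let $u,w$ be $k$-good words whose last letters have opposite signs, and let $y_0,\dots,y_k\in[-R,R]$ have mutual distances at least $\gamma\in(0,1]$. Then
\[
\max_{0\le l\le k}|G_u(y_l)-G_w(y_l)|\ge k^{-1}\gamma^k\rho,\qquad\text{where }\rho:=\max\{G_u'(0),G_w'(0)\}.
\]
\end{prop}

\begin{proof}
Suppose that there is a counterexample for every $k$. We suppress the dependence of $u,w,y_l,\gamma,\rho$ on $k$, and we let $u$ be the word ending in a positive letter. Put
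\[
U_k:=(G_u-G_u(0))/\rho,\qquad W_k:=(G_w-G_u(0))/\rho.
\]
These functions are univalent on $\mathbb S$, their derivatives at $0$ are at most $1$, and $|U_k(y_0)-W_k(y_0)|\le1$. By Koebe's distortion theorem they are locally uniformly bounded. Pass to a subsequence along which $U_k\to U$ and $W_k\to W$, each $y_l$ converges, and for each $j$ the $j$-th letter from the end converges, both in $u$ and in $w$. Denote the limits of these letters by $\beta_j$ for $u$ and by $\tilde\beta_j$ for $w$. Then $\beta_1>0>\tilde\beta_1$. Since the last $n_2$ letters of $u$ contain two markers, $\beta_j=1$ for some $j\ge2$.

The divided difference of $U_k-W_k$ at $y_0,\dots,y_l$ has modulus at most $(l+1)\gamma^{k-l}/k$, which tends to $0$. So $U-W$ has infinitely many zeros in $[-R,R]$, counted with multiplicity, and $U=W$. It follows that $G_u'(0)/\rho\to1$, $G_w'(0)/\rho\to1$ and $(G_w(0)-G_u(0))/\rho\to0$.

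Let $u^j$ be $u$ with its last $j$ letters removed, and consider the meromorphic functions
\[
P_{k,j}(z):=f_{u^j}\big(\sigma(G_u(0)+\rho z)\big).
\]
Fix $l$ and let $k\ge l$. Let $j=n_l$, let $s$ consist of the last $j$ letters of $u$, and put $t:=G_s(0)$. Then $G_{u^j}(t)=G_u(0)$ and $G_{u^j}'(t)\ge(4/3)^lG_u'(0)$. By Koebe's one-quarter theorem, the image of the unit disc about $t$ under $G_{u^j}$ contains the disc of radius $(4/3)^lG_u'(0)/4$ about $G_u(0)$. On the latter disc $f_{u^j}\circ\sigma=\sigma\circ G_{u^j}^{-1}$, and $|\sigma|\le1$ on $\{|\operatorname{Im}t|\le1\}$. Hence, for large $k$, the function $P_{k,n_l}$ is holomorphic and bounded by $1$ on $\{|z|<(4/3)^l/5\}$.

For $j\le n_l$, the function $P_{k,j}$ arises from $P_{k,n_l}$ by applying at most $n_l$ maps $f_a$. So it is bounded on the same disc, uniformly for large $k$. As $l$ is arbitrary, along a further subsequence each $P_{k,j}$ converges locally uniformly on $\C$ to an entire function $P_j$, and $P_{j-1}=f_{\beta_j}\circ P_j$. The same argument applies to $f_{w^j}(\sigma(G_u(0)+\rho z))$. It gives entire functions $\tilde P_j$ with $\tilde P_0=f_{\tilde\beta_1}\circ\tilde P_1$.

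From $P_{k,0}\circ U_k=\sigma$ we get $P_0\circ U=\sigma$, and likewise $\tilde P_0\circ W=\sigma$. Since $U=W$, the functions $P_0$ and $\tilde P_0$ are equal and non-constant. Thus $v(\tilde\beta_1)\le0$ is totally ramified for $P_0$. This contradicts Lemma \ref{lem:entire}.
\end{proof}

\begin{prop}\label{prop:surplus}
Let $Y$ have law $\mu$ and be independent of $\omega$. There are $c_0>0$ and an integer $Q\ge2$ such that, for all large $n$,
\[
\Ent\big([\Psi_n(Y)]_{Qn}\,\big|\,[\Psi_n(Y)]_{j_n},Y\big)\ge c_0n.
\]
\end{prop}

\begin{proof}
Take $\varepsilon\in(0,1/10)$ with $h_2(5\varepsilon)+5\varepsilon\le\chi/4$. Choose $\eta$ and $R$ with $\P(|a_1|<\eta)<\varepsilon$ and $\P(|b|>R-1)<\varepsilon$. Choose $n_1<n_2<\cdots$ such that $n_l$ independent letters contain fewer than $l$ markers with probability less than $2^{-l}\varepsilon$. Let $k$ be given by Proposition \ref{prop:sep} and put $Q:=2k+2$. Let $\mathbf Y=(Y_0,\dots,Y_k)$ have law $\mu^{\otimes(k+1)}$ and be independent of $\omega$, and put
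\[
Z:=([\Psi_n(Y_l)]_{Qn})_{l\le k},\qquad Z^\circ:=([\Psi_n(Y_l)]_{j_n})_{l\le k}.
\]

For $i\le n$ write $u=(a_1,\dots,a_i)$, $s=(a_{i+1},\dots,a_n)$ and $y_l=G_s(Y_l)$, so that $\Psi_n(Y_l)=G_u(y_l)$. Let $E_i$ be the event that $u$ is $k$-good, all $y_l$ lie in $[-R,R]$, and the $Y_l$ have mutual distances at least $2^{-n}$. The point $y_0$ has law $\mu$, the differences $y_l-y_0$ tend to $0$ in probability as $n-i\to\infty$, and $\mu$ has no atoms. So there is an $i_0$ such that $\P(E_i)\ge1-5\varepsilon$ whenever $i_0\le i\le n-i_0$.

On $E_i$ the $y_l$ have mutual distances at least $2^{-2n}$. By Proposition \ref{prop:sep}, two $k$-good words of length $i$ whose last letters have opposite signs differ at some $y_l$ by at least $k^{-1}2^{-(2k+1)n}$. This exceeds $2^{-Qn}$ for large $n$. So on $E_i$ the triple $(Z,\mathbf Y,s)$ determines $\sgn a_i$, whence $\Ent(\sgn a_i\mid Z,\mathbf Y,s)\le h_2(5\varepsilon)+5\varepsilon$. The chain rule and Lemma \ref{lem:chi} give
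\[
\Ent(Z\mid\mathbf Y)=\sum_{i=1}^n\Inf(a_i;Z\mid\mathbf Y,a_{i+1},\dots,a_n)\ge(n-2i_0)\Big(2\chi-\frac\chi4\Big).
\]
On the other hand, $\Ent(Z^\circ)\le\chi n+o(n)$ by \eqref{eq:coarse} and $h\le\chi$. Hence $\Ent(Z\mid Z^\circ,\mathbf Y)\ge\chi n/2$ for large $n$. By subadditivity the claim holds with $c_0=\chi/(2k+2)$.
\end{proof}

\subsection{Growth of entropy}

We use Hochman's theorem on convolutions \cite[Theorem 2.8]{Ho} in the form given in \cite[Theorem 3.2]{Ra}.

\begin{thm}[Hochman]\label{thm:hochman}
For $\varepsilon\in(0,1)$ there is an $\eta>0$ such that, for every $M\ge1$, there is a $\delta>0$ for which the following holds for all large $L$ and all $j\ge1$. Let $\xi,\tau$ be probability measures on $\R$ whose supports have diameter at most $\varepsilon^{-1}2^{-j}$. Suppose that $\Ent_{j+L}(\xi)>\varepsilon L$ and
\begin{equation}\label{eq:porous}
\frac1{L+1}\sum_{i=j}^{j+L}\tau\{x:\Ent_{i+M}(\tau_{x,i})\ge(1-\varepsilon)M\}<\eta.
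\end{equation}
Then $\Ent_{j+L}(\xi*\tau)\ge\Ent_{j+L}(\tau)+\delta L$.
\end{thm}

Condition \eqref{eq:porous} will come from the next lemma, a version of the uniform entropy dimension property of \cite{Ho}. Put $e_M(x,j):=\Ent_{j+M}(\mu_{x,j})/M$.

\begin{lemma}\label{lem:porous}
If $\alpha<1$, then
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\frac1N\sum_{0\le j<N}\mu\Big\{x:e_M(x,j)\ge\frac{1+\alpha}2\Big\}=0.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in(0,\alpha)$. The constants $C,C'$ below may depend on $\zeta$, but not on $j$ or $M$. By \eqref{eq:local} there is a set $E\subseteq[-R,R]$, for some $R$, with $\mu(E)>1-\zeta$ and $\mu(E\cap I)\le C|I|^{\alpha-\zeta}$ for all intervals $I$.

Given $j\ge1$, let $u=(a_1,\dots,a_n)$, where $n$ is the first time with $\Psi_n'(0)\le2^{-j}$. As this is a stopping time, $\mu=\E[G_u\mu]$. By \eqref{eq:dist} and $|G_a(0)|\le1$, we have $C^{-1}2^{-j}\le G_u'\le C2^{-j}$ on $[-R,R]$. The measure $\mu':=\E[G_u(\mu|_E)]$ satisfies $\mu'\le\mu$ and has mass greater than $1-\zeta$.

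For a dyadic interval $D$ of length $2^{-j}$, let $\pi(D)$ be the probability that $G_u([-R,R])$ meets $D$. Then $\sum_D\pi(D)\le C'$, and every dyadic $D'\subseteq D$ of length $2^{-j-M}$ satisfies
\[
\mu'(D')\le C'2^{-(\alpha-\zeta)M}\pi(D).
\]
Apart from intervals $D$ of total $\mu$-measure at most $2\sqrt\zeta$, we have both $\pi(D)\le C'\mu(D)/\sqrt\zeta$ and $\mu'(D)\ge(1-\sqrt\zeta)\mu(D)$. On the remaining intervals, concavity of entropy gives $e_M(\cdot,j)\ge\alpha-3\sqrt\zeta$ once $M$ is large, uniformly in $j$. Hence $\int(\alpha-e_M(\cdot,j))^+d\mu\le5\sqrt\zeta$.

The average of $\int e_M(\cdot,j)\,d\mu=(\Ent_{j+M}(\mu)-\Ent_j(\mu))/M$ over $j<N$ tends to $\alpha$. So the average of $\int(e_M(\cdot,j)-\alpha)^+d\mu$ is at most $5\sqrt\zeta+o(1)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We first show that $\alpha=1$, and then deduce the theorem.

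\smallskip\noindent\textbf{Part 1.} Suppose that $\alpha<1$. With $c_0$ and $Q$ from Proposition \ref{prop:surplus}, put
\[
\varepsilon:=\min\Big\{\frac1{20},\frac{c_0}{4Q},\frac{1-\alpha}2\Big\}.
\]
Take $\eta$ from Theorem \ref{thm:hochman}. Choose $M$ such that the upper limit in Lemma \ref{lem:porous} is less than $\varepsilon\eta$, and take the corresponding $\delta$. We fix a large $L$ and let $n\to\infty$. The constants in $O(\cdot)$ are absolute, while the terms $o(n)$ may depend on all parameters.

Let $Y$ have law $\mu$ and be independent of $\omega$. Put $X:=\Psi_n(Y)$ and $\kappa:=\lfloor-\log\Psi_n'(\lfloor Y\rfloor)\rfloor$. Then $0\le\kappa\le n$ and $\E|\kappa-j_n|=o(n)$. Let $\rho$ be a multiple of $2^{-\kappa-L}$ nearest to $\Psi_n'(Y)$. By \eqref{eq:dist}, $1/20\le2^\kappa\rho\le8$. So $T:=(\kappa,\rho)$ has entropy at most $\log(n+1)+L+O(1)=o(n)$.

Let $s$ range over the $N:=Qn-j_n$ integers in $[j_n,Qn)$, and write $j:=s-\kappa$. Given $(\omega,Y)$, draw $\tilde Y$ from $\mu_{Y,j}$ if $j\ge L$, and put $\tilde Y:=Y$ otherwise. For fixed $\omega$, the number $j$ is constant on each interval $[i,i+1)$, $i\in\Z$. Hence $\tilde Y$ has law $\mu$ and is independent of $\omega$, and $B:=\Psi_n(\tilde Y)$ has law $\mu$. Taylor's formula and \eqref{eq:dist} give
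\begin{equation}\label{eq:taylor}
B=X+\rho(\tilde Y-Y)+O(2^{-s-L}).
\end{equation}

Let $\mathcal G_s$ be the $\sigma$-algebra generated by $Y$, $T$ and $[X]_s$. Let $\xi_s$ be the conditional law of $X/\rho$ given $\mathcal G_s$. Its support has diameter at most $20\cdot2^{-j}$. Given $\mathcal G_s$, the variable $[B]_s$ takes $O(1)$ values. On $\{j\ge L\}$, the variables $X$ and $\tilde Y$ are conditionally independent, and $\tilde Y$ has conditional law $\mu_{Y,j}$. Therefore, by \eqref{eq:taylor},
\begin{equation}\label{eq:window}
\Ent_{s+L}(\mu)-\Ent_s(\mu)\ge\Ent([B]_{s+L}\mid\mathcal G_s)-O(1)\ge\E\big[\mathbf 1_{\{j\ge L\}}\Ent_{j+L}(\xi_s*\mu_{Y,j})\big]-O(1).
\end{equation}
Call $s$ \emph{productive} if $j\ge L$, $\Ent_{j+L}(\xi_s)>\varepsilon L$, and $\tau=\mu_{Y,j}$ satisfies \eqref{eq:porous}. The entropy on the right of \eqref{eq:window} is always at least $\Ent_{j+L}(\mu_{Y,j})-O(1)$. For productive $s$ it is at least $\Ent_{j+L}(\mu_{Y,j})+\delta L$.

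Now sum \eqref{eq:window} over $s$. By Lemma \ref{lem:dim}, the left side sums to $\alpha LN+o(n)$. The set of values $j\ge L$ that occur differs from $\{0,\dots,N-1\}$ in $o(n)$ elements on average. Since $0\le\Ent_{j+L}(\mu_{Y,j})\le L$, we have
\[
\E\sum_s\mathbf 1_{\{j\ge L\}}\Ent_{j+L}(\mu_{Y,j})=\sum_{0\le i<N}\big(\Ent_{i+L}(\mu)-\Ent_i(\mu)\big)+o(n)=\alpha LN+o(n).
\]
Consequently
\begin{equation}\label{eq:few}
\delta L\cdot\E\,\#\{s\text{ productive}\}\le O(N)+o(n).
\end{equation}

On the other hand, telescoping, Proposition \ref{prop:surplus} and $\Ent(T)=o(n)$ give
\[
\sum_s\Ent([X]_{s+L}\mid\mathcal G_s)\ge L\,\Ent\big([X]_{Qn}\,\big|\,[X]_{j_n},Y,T\big)-L^2\ge4\varepsilon LN-o(n).
\]
The conditional law of $[X]_{s+L}$ given $\mathcal G_s$ always has entropy at most $L$. So this entropy exceeds $2\varepsilon L$ for at least $2\varepsilon N-o(n)$ values of $s$ on average. For these $s$ we have $\Ent_{j+L}(\xi_s)\ge2\varepsilon L-O(1)>\varepsilon L$.

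For a deterministic $j$ and $\tau=\mu_{Y,j}$, the expectation of the left side of \eqref{eq:porous} is at most the average of $\mu\{e_M(\cdot,i)\ge(1+\alpha)/2\}$ over $j\le i\le j+L$. By the choice of $M$ and Markov's inequality, \eqref{eq:porous} thus fails for at most $\varepsilon N+o(n)$ values $j<N$ on average.

Altogether $\E\,\#\{s\text{ productive}\}\ge\varepsilon N-o(n)$. Inserting this in \eqref{eq:few} and letting $n\to\infty$ gives $\varepsilon\delta L\le O(1)$, which is false for large $L$. Hence $\alpha=1$.

\smallskip\noindent\textbf{Part 2.} By \eqref{eq:local} and the mass distribution principle, $\mu$ vanishes on Borel sets of dimension less than one. Let $K\subseteq[0,1]$ be compact with $\dim_HK<1$. Almost surely $\sigma(b)\notin K$, so there are $t_-<b<t_+$ with $K\subseteq[0,\sigma(t_-)]\cup[\sigma(t_+),1]$. By \eqref{eq:b} and monotonicity, $\Psi_n^{-1}(t_\pm)\to\pm\infty$. Since $\varphi(n,\omega)$ is increasing and equals $\sigma\circ\Psi_n^{-1}\circ\sigma^{-1}$ on $(0,1)$, we get $\dist(\varphi(n,\omega)K,\{0,1\})\to0$. Lemma \ref{lem:min} completes the proof.
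\end{proof}

\section{The second case: more types or more parents}

With a third type or a third parent, a Volterra operator can have a repelling fixed point inside a face. This destroys the skeleton formula. Let $\Gamma$ be the face spanned by $e_1,e_2,e_3$ if $m\ge3$, and let $\Gamma:=S^1$ if $m=2$.

\begin{thm}\label{thm:counter}
Let $(m,d)\ne(2,2)$ and $\Delta>0$. There is a finitely supported admissible $\nu$ for which every weak, and hence every forward, $\Delta$-attractor contains $\Gamma$ almost surely. In particular, for $m\le3$ the minimal forward $\Delta$-attractor is the whole simplex.
\end{thm}

Together with Theorem \ref{thm:two}, this gives the following.

\begin{cor}
The skeleton formula holds for all admissible $\nu$ if and only if $m=d=2$. For every other pair $(m,d)$, there is no $\Delta>0$ such that $\Lambda$ is a $\Delta$-attractor for all admissible $\nu$.
\end{cor}

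We first describe the operators. Let $U_k$ be the rule that copies a uniformly chosen parent among those not of type $k$, if there is one. Then
\[
(U_kx)_k=x_k^d,\qquad(U_kx)_i=x_i(1+x_k+\dots+x_k^{d-1})\quad(i\ne k).
\]
For $m\ge3$ let $W$ be the rock--paper--scissors operator studied by Zakharevich \cite{Za}. It is given by $(Wx)_i=x_i(1+x_{i+1}-x_{i-1})$ for $i=1,2,3$, with indices modulo $3$, and it leaves the other coordinates unchanged. We regard it as an operator of degree $d$ by applying it to two randomly chosen parents. For $m=2$ and $d\ge3$ let $W$ be the majority rule among three randomly chosen parents, $(Wx)_1=3x_1^2-2x_1^3$.

Let $\mathcal X$ be the relative interior of $\Gamma$. We make it a Euclidean space by using the coordinates $(\ln x_i)$ modulo a common additive constant. Let $c$ be the barycentre of $\Gamma$ and put $\Phi(x):=-\sum\ln x_i$, the sum running over the types in $\Gamma$. This function is convex on $\mathcal X$ and has its minimum at $c$. For a word $w=(V_1,\dots,V_n)$ in the letters $W,U_1,\dots,U_m$, let $N(w)$ be the number of letters other than $W$.

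\begin{lemma}\label{lem:contract}
The maps $W,U_1,\dots,U_m$ are diffeomorphisms of $\mathcal X$. There are constants $\lambda<1<C$ such that $\psi_w:=V_1^{-1}\circ\dots\circ V_n^{-1}$ satisfies
\[
|\psi_w(z)-\psi_w(c)|\le\lambda^nC^{N(w)+\Phi(z)}\qquad\text{for all $w$ and all }z\in\mathcal X.
\]
\end{lemma}

\begin{proof}
We begin by checking that the inverses exist and have bounded derivatives. If $e_k\notin\Gamma$, then $U_k$ is the identity on $\Gamma$. Otherwise it preserves the ratios of the other types and acts on $\sigma^{-1}(x_k)$ with derivative $d/(1+x_k+\dots+x_k^{d-1})\in[1,d]$, which gives the claim for $U_k$. The majority rule acts on $t=\sigma^{-1}(x_1)$ with derivative $2+e^t/(e^t+3)-3e^t/(3e^t+1)\ge1$, and this derivative equals $3/2$ at $c$.

For $m\ge3$ we have $(Wx)_i=x_i(x_i+2x_{i+1})$ on $\Gamma$. In logarithmic coordinates its derivative is induced by $\mathrm{Id}+P$, where $P$ is the stochastic matrix with $P_{ii}=p_i:=x_i/(x_i+2x_{i+1})$ and $P_{i,i+1}=1-p_i$. The induced map on $\mathcal X$ is bounded and has determinant $1+p_1p_2+p_2p_3+p_3p_1\ge1$. So its inverse is bounded, and $W$ is a diffeomorphism by Hadamard's theorem. At $c$ the derivative is a similarity with ratio $2/\sqrt3$.

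In both cases there are thus a $\lambda\in(0,1)$ and a neighbourhood $\mathcal U$ of $c$ on which $\|(DW)^{-1}\|\le\lambda$. The operator $W$ multiplies the product of the coordinates in $\Gamma$ by
\[
\prod_{i=1}^3(1+x_{i+1}-x_{i-1})\qquad\text{or}\qquad x_1x_2(3+4x_1x_2),
\]
respectively. This factor is continuous on $\Gamma$ and is less than $1$ except at $c$. Hence $\Phi\circ W\ge\Phi$, and $\Phi\circ W\ge\Phi+\kappa$ outside $\mathcal U$ for some $\kappa>0$. Also $\Phi\circ U_k\ge\Phi-3\ln d$.

Put $z_n:=z$ and $z_{i-1}:=V_i^{-1}z_i$. Since $\Phi(z_0)\ge0$, at most $(\Phi(z)+3N(w)\ln d)/\kappa$ indices $i$ satisfy both $V_i=W$ and $z_{i-1}\notin\mathcal U$. Every other step with $V_i=W$ has derivative of norm at most $\lambda$. So $\|D\psi_w(z)\|\le\lambda^nC^{N(w)+\Phi(z)}$ for a suitable $C$. Integrate along the segment from $c$ to $z$. On it $\Phi\le\Phi(z)$, and its length is $O(\Phi(z))$. Enlarging $C$ gives the claim.
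\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\nu:=(1-m\varepsilon)\delta_W+\varepsilon\sum_k\delta_{U_k}$, with $\varepsilon>0$ so small that $C^{2m\varepsilon}\le\lambda^{-1/3}$. Given $n_0$, let $\mathcal W_n$ be the set of words of length $n$ in which each prefix $u$ satisfies $N(u)\le2m\varepsilon|u|+n_0$. Let $\Omega_0$ be the event that $(\omega_1,\dots,\omega_n)\in\mathcal W_n$ for all $n$. By the law of large numbers, $\P(\Omega_0)\to1$ as $n_0\to\infty$.

Choose finite sets $Q_n\subseteq\{\Phi\le\sqrt n\}$ with $\dist(\Gamma,Q_n)\to0$. Let $K$ be the closure of
\[
K_0:=\{\psi_w(z):n\ge1,\ w\in\mathcal W_n,\ z\in Q_n\}.
\]
By Lemma \ref{lem:contract}, if $w\in\mathcal W_n$ and $z$ lies in $Q_n$ or is the preimage of $c$ under one letter, then $|\psi_w(z)-\psi_w(c)|\le C_1\lambda^{n/2}$. Here $C_1$ may depend on $n_0$, but not on $n$. Summing a geometric series, we see that for each $n$ all but finitely many points of $K_0$ lie within $C_2\lambda^{n/2}$ of $\{\psi_w(c):w\in\mathcal W_n\}$. So $K$ is a compact subset of $\mathcal X$. Its isolated points are countable, and covering the other points gives
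\[
\dim_HK\le\limsup_{n\to\infty}\frac{2\ln|\mathcal W_n|}{n\ln(1/\lambda)}=O\big(\varepsilon\ln(1/\varepsilon)\big),
\]
with a constant independent of $n_0$. Fix $\varepsilon$ so that this bound is at most $\Delta$.

On $\Omega_0$ we have $\varphi(n,\omega)K\supseteq Q_n$ for all $n$. By Lemma \ref{lem:min}, every weak $\Delta$-attractor contains $\Gamma$ with probability at least $\P(\Omega_0)$. Now let $n_0\to\infty$.
\end{proof}

\section{The third case: one type against all others}

Let $d=2$ and let $m\ge2$ be arbitrary. We consider the Volterra operators
\[
V_{k,a}x:=x+ax_k(e_k-x),\qquad k\in\{1,\dots,m\},\ a\in[-1,1].
\]
They replace $x_k$ by $f_a(x_k)$ and preserve the ratios of the other types. For $m=2$ these are all the quadratic Volterra operators. Let $\omega_t=V_{k_t,a_t}$, where the pairs $(k_t,a_t)$ are independent and identically distributed.

\begin{thm}\label{thm:ladder}
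Suppose that, for every type $i$, the measure $\P(k_1=i,\,a_1\in\cdot\,)$ has an atom at $-1$ and a non-zero absolutely continuous part. Then the skeleton formula holds. That is, $\Sigma_{\lfloor\Delta\rfloor}$ is the minimal forward $\Delta$-attractor for every $\Delta\ge0$.
\end{thm}

The idea is that the initial points for which $j+2$ types survive form a random set of codimension at least $j+1$. The absolutely continuous part of the noise then moves this set off any given set of dimension less than $j+1$.

Write $x(t):=\varphi(t,\omega)x$. Let $N_i(t)$ count the times $s\in\{1,\dots,t\}$ with $(k_s,a_s)=(i,-1)$, and put
\[
R:=\max_i\sum_{t\ge0}2^{-N_i(t)},\qquad r_t:=2^{-R\circ\vartheta_t-1}.
\]
As $\E R<\infty$, almost surely $r_t\ge e^{-t}$ for large $t$. We say that type $i$ \emph{survives} from $x$ if $x_i(t)\ge r_t$ for all $t\ge0$, and that it \emph{dies} otherwise. A type that survives from $x$ under $\omega$ also survives from $x(n)$ under $\vartheta_n\omega$.

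\begin{lemma}\label{lem:die}
Almost surely the following holds for all $x$. If type $i$ dies from $x$, then $y_i(t)\le e^{-t^2}$ for all large $t$, uniformly for $y$ in a neighbourhood of $x$.
\end{lemma}

\begin{proof}
The quantity $L(t):=-\log y_i(t)$ doubles at each step $(i,-1)$ and drops by at most $1$ at any other step. Hence $2^{-N_i(t)}L(t)\ge L(0)-R$. So $y_i(0)<r_0$ implies $L(t)\ge2^{N_i(t)}$, and $N_i$ grows linearly. Apply this from a time $s$ with $x_i(s)<r_s$, which is an open condition on $x$.
\end{proof}

For a set $F$ of types, let $\mathcal X_F$ be the relative interior of the corresponding face, in logarithmic coordinates. Each $V_{k,a}$ is a diffeomorphism of $\mathcal X_F$, and it is the identity there if $k\notin F$.

\begin{prop}\label{prop:graph}
Let $I\subseteq F$ and $|I|\ge2$. Almost surely, the set $J$ of points in $\mathcal X_F$ whose surviving types are exactly those in $I$ is a countable union of Lipschitz images of subsets of $\R^{|F|-|I|}$.
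\end{prop}

\begin{proof}
Let $J_n$ consist of those $x\in J$ with $x_i(t)\le e^{-t^2}$ for all $t\ge n$ and $i\in F\setminus I$. By Lemma \ref{lem:die}, these sets increase to $J$. Fix a large $n$ and $x,x'\in J_n$. Put $\delta_i:=\ln(x_i(t)/x_i'(t))$. Let $O_t$ and $D_t$ be the oscillations (maximum minus minimum) of $\delta_i$ over $i\in F$ and over $i\in I$, respectively.

By \eqref{eq:F} and the mean value theorem, a step $V_{k,a}$ with $k\in F$ acts as follows, up to a common additive constant. It fixes $\delta_i$ for $i\ne k$ and replaces $\delta_k$ by
\begin{equation}\label{eq:step}
\delta_k+\lambda(\delta_k-\bar\delta),\qquad\bar\delta:=\ln\frac{\sum_{i\ne k}x_i(t)}{\sum_{i\ne k}x_i'(t)},
\end{equation}
where $\lambda\in[0,1]$, and $\lambda>0$ if $a\ne0$. The number $\bar\delta$ lies between the extreme values of $\delta_i$, $i\in F\setminus\{k\}$. So in this normalization the maximum does not decrease, the minimum does not increase, and $O_{t+1}\le2O_t$.

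If $k\notin I$, then $D_{t+1}=D_t$. If $k\in I$, define $\bar\delta_I$ like $\bar\delta$, with the sums restricted to $I\setminus\{k\}$. Using $\bar\delta_I$ in \eqref{eq:step} would not decrease the oscillation over $I$. Let $q$ be the total mass of $F\setminus I$ divided by that of $I\setminus\{k\}$ in $x(t)$, and define $q'$ likewise for $x'(t)$. For $t\ge n$ and $F\ne I$,
\[
|\bar\delta-\bar\delta_I|=|\ln(1+q)-\ln(1+q')|\le\max\{q,q'\}\,|\ln(q/q')|\le me^{-t^2}r_t^{-1}O_t,
\]
while $\bar\delta=\bar\delta_I$ if $F=I$. Therefore $D_{t+1}\ge D_t-me^{-t^2+t}2^{t-n}O_n$. It follows that $D_t$ has a limit $D_\infty\in[0,\infty]$. If $n$ is large enough, independently of $x$ and $x'$, then $D_\infty\ge D_n-O_n/2$.

We claim that $D_\infty=0$. By ergodicity there are a constant $r>0$ and infinitely many times $t$ at which $r_t\ge r$ and the next $m$ operators are $V_{1,-1},\dots,V_{m,-1}$. Along a subsequence of these times, $x(t)$ and $x'(t)$ converge to points $z,z'\in\mathcal X_I$. So $D_\infty$ is finite and equals the oscillation of $\delta_i=\ln(z_i/z_i')$ over $I$. By continuity, this oscillation is unchanged at each step when the $m$ operators are applied successively to $z$ and $z'$. By \eqref{eq:step} on $\mathcal X_I$, both the maximum and the minimum then stay constant. An index $k$ that is maximal at the start is thus still maximal when $V_{k,-1}$ is applied. If $D_\infty>0$, then $\delta_k>\bar\delta$ at that moment, and the maximum increases strictly. This contradiction proves the claim.

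Hence $D_n\le O_n/2$. Fix $i_0\in I$ and let $E:=\max_{i\in F\setminus I}|\delta_i-\delta_{i_0}|$ at time $n$, with $E:=0$ if $F=I$. Then $O_n\le D_n+2E$, so $O_n\le4E$. Thus $\varphi(n,\omega)J_n$ is a Lipschitz graph over the coordinates $\ln(x_i/x_{i_0})$, $i\in F\setminus I$. Since $\varphi(n,\omega)^{-1}$ is locally Lipschitz on $\mathcal X_F$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Let $0\le j\le m-2$ and let $K$ be compact with $\dim_HK<j+1$. We show that almost surely no point of $K$ has $j+2$ or more surviving types. The sets of $\omega$ that occur below are projections of Borel sets, and hence universally measurable. It suffices to treat $K\cap\mathcal X_F$ for each $F$ with $p:=|F|\ge j+2$, say $F=\{1,\dots,p\}$.

We use the coordinates $y_i=\ln(x_i/x_p)$, $i<p$. For $i<p$ the operator $V_{i,a}$ changes only $y_i$. If it increases $y_i$ by $u$, then \eqref{eq:F} gives
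\[
a=\frac{e^u-1}{1-x_i+x_ie^u}.
\]
Hence there is a smooth map $\mathcal A:\mathcal X_F\times\mathcal X_F\to\R^{p-1}$ such that
\[
z=V_{p-1,\beta_{p-1}}\circ\dots\circ V_{1,\beta_1}x\quad\Longrightarrow\quad(\beta_1,\dots,\beta_{p-1})=\mathcal A(x,z).
\]

Choose Borel sets $B_i\subseteq(-1,1)$ on which $\P(k_1=i,\,a_1\in\cdot\,)$ is non-zero and absolutely continuous. Let $E_n$ be the event that $k_{n+i}=i$ and $a_{n+i}\in B_i$ for $i=1,\dots,p-1$. Almost surely some $E_n$ occurs. Condition on $E_n$ and on all pairs $(k_t,a_t)$ with $t\notin\{n+1,\dots,n+p-1\}$. Then $(a_{n+1},\dots,a_{n+p-1})$ has a density, and the following two sets are fixed. The first is $K':=\varphi(n,\omega)(K\cap\mathcal X_F)$. The second is the set $J'$ of points in $\mathcal X_F$ with at least $j+2$ surviving types under $\vartheta_{n+p-1}\omega$.

If some point of $K\cap\mathcal X_F$ has at least $j+2$ surviving types, then $(a_{n+1},\dots,a_{n+p-1})$ lies in $\mathcal A(K'\times J')$. By Proposition \ref{prop:graph},
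\[
\dim_H\mathcal A(K'\times J')\le\dim_HK+(p-j-2)<p-1.
\]
So this set is Lebesgue null, and the event in question has conditional probability zero.

Thus, almost surely, at least $m-j-1$ types die from each point of $K$. By Lemma \ref{lem:die} and the compactness of $K$, we obtain $\dist(\varphi(n,\omega)K,\Sigma_j)\to0$. Lemma \ref{lem:min} completes the proof.
\end{proof}

\end{document}
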